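\documentclass[11pt]{article}
\usepackage{amsmath}
\begin{document}

\begin{titlepage}
\begin{flushright}
Claude. Autonomous unpublished manuscript
\end{flushright}
\vskip 1 cm
\begin{center}
{\Large\bf Predictive Strong Unification}
\end{center}
\vskip 2 cm
\begin{abstract}
We determine when supersymmetric unification at strong coupling gives a two
loop prediction for the QCD coupling that is independent of the unknown wave
function factors generated in the strong coupling domain. The fixed point of
the gauge coupling ratios is not enough: if the superpotential conserves baryon
number, an uncertainty survives undamped to low energies. For an arbitrary
superpotential with a Yukawa fixed point we derive a necessary and sufficient
condition for the uncertainty to vanish as a power of the gauge coupling, with
a bound valid for any initial kinetic terms. We construct models with a stable
proton which satisfy the condition. Given unification of the holomorphic gauge
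couplings, they predict $\alpha_3(M_Z)$ in closed form. For the simplest choice
of holomorphic Yukawa couplings the fixed point value is $0.120-0.122$, where
the MSSM gives $0.126$. We also bound the corrections to this limit.
\end{abstract}
\end{titlepage}

\section{Introduction}

The near unification of the gauge couplings in the minimal supersymmetric
Standard Model (MSSM) is precise enough for two loop effects to matter. With
light superpartners the MSSM gives $\alpha_3^o(M_Z)\approx 0.126$ and a unified
coupling $\alpha_g^o\approx 0.043$, while the measured value is
$\alpha_3(M_Z)=0.1180\pm 0.0009$ \cite{pdg}. The difference is about one half
in $\alpha_3^{-1}$. An alternative scheme can address it only if its own
uncertainty is of higher order than the two loop terms.

One alternative is that the couplings become strong at a high scale
\cite{mpp}. This happens if the MSSM is supplemented by enough vectorlike
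$SU(5)$ multiplets of mass $M$. Ghilencea, Lanzagorta and Ross \cite{strong}
observed that the ratios of the gauge couplings then approach an infra-red
fixed point. They imposed these ratios at $M$, the fixed-point boundary
condition (FPBC), and found $\alpha_3(M_Z)$ to be lower than in the MSSM.

Later work has not confirmed the accuracy of this result. At perturbative
unified coupling the same multiplets raise $\alpha_3$ \cite{glr}. At strong
coupling Amelino-Camelia, Ghilencea and Ross \cite{agr} estimated an
irreducible error of $O(0.01)$ in $\alpha_3(M_Z)$. Donkin and Hebecker
\cite{dh} stressed that the holomorphic gauge couplings are protected from
higher loop corrections, all of which reside in the wave function factors $Z$.
They showed that extra Yukawa couplings can lower $\alpha_3$. However, their
shift grows with the logarithm of the couplings at the unification scale, and
so depends on the $Z$ factors just where these are not calculable. Fixed point
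predictions have also been studied numerically at intermediate coupling
\cite{dm}, and exact and approximate renormalisation group invariants are known
for the MSSM and some of its extensions \cite{rs}. To our knowledge there has
been no model of this class in which the two loop prediction is independent of
the kinetic terms left by the strong coupling domain.

In this letter we find the condition for such independence and construct models
which satisfy it. We assume that the holomorphic couplings unify and allow the
matter kinetic terms to be {\it arbitrary}. This is the situation envisaged by
Banks and Dine \cite{bd} for strongly coupled strings, in which holomorphic
quantities keep their weak coupling form and the K\"ahler potential does not.
Since the superpotential is not renormalised, a physical Yukawa coupling which
reaches a fixed point determines a product of $Z$ factors. The question is
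whether these products include the one that enters $\alpha_3$.

Two ideas are borrowed. That a fixed point erases all deformations of the
kinetic terms except those along its symmetries is familiar from conformal
solutions of the flavour problem \cite{ns,ls}. Our convergence proof rests on
the convexity of Kempf and Ness \cite{kn}, whose moment map governs
supersymmetric flows \cite{gkstw}. It extends to arbitrary initial conditions
the stability analyses \cite{stab} of Pendleton-Ross fixed points \cite{pr}.

\section{Strong unification and the wave function factors}

We follow the notation of ref.~\cite{strong}. The one loop coefficients are
$b_i=(33/5,1,-3)$ below $M$ and $b_i'=b_i+n>0$ above it, with
$n=(n_5+3n_{10})/2$. The kinetic term is $\Phi^\dagger Z\Phi$, where $Z$ is any
positive matrix commuting with the gauge group. It consists of one flavour
matrix $Z_r$ for each Standard Model representation $r$. Above $M$, to all
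orders in the NSVZ scheme \cite{nsvz},
\begin{equation}
\frac{2\pi}{\alpha_i}+T(G_i)\ln\alpha_i+\sum_r T_i(r)\ln\det Z_r
=f_i+b_i'\ln\frac{\Lambda}{\mu}
\label{nsvz}
\end{equation}
where $T(G_i)=(0,2,3)$ and the constants $f_i$ are the holomorphic couplings.

By unification we mean that $f_1=f_2=f_3$ and that the heavy states have a
common superpotential mass $m$. To fix the meaning of the holomorphic Yukawa
couplings $h_a$, consider conventional weak coupling unification, with
$\alpha_i=\alpha_g$ at $M_g$. This solves eq(\ref{nsvz}) with equal $f_i$ if
$Z=\alpha_g^{-1/3}$ and $\Lambda=M_g\alpha_g^{-1/3}$. Hence
$\eta_a\equiv|h_a|^2/4\pi$ is the ratio of the squared Yukawa and gauge
couplings which the same theory would have at weak coupling unification.

Below $M$ eq(\ref{nsvz}) holds with $b_i'\to b_i$, with
$f_i\to f_i+n\ln(\Lambda/|m|)$, and with the kinetic matrices $Z_r^{light}$ of
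the massless fields. At tree level $Z_r^{light}$ is the restriction of $Z_r$ to
the kernel of the mass matrix. The vector $c_i=(5/7,-12/7,1)$ obeys
$\sum c_i=\sum c_ib_i=0$, and contracting with it gives (cf.\
refs.~\cite{agr,dh})
\begin{equation}
2\pi\sum_i\frac{c_i}{\alpha_i}+3\ln\alpha_3-\frac{24}{7}\ln\alpha_2+\Gamma(Z)
=\sum_i c_if_i=0,\qquad
\Gamma(Z)\equiv\sum_r\sigma_r\ln\det Z_r^{light}
\label{inv}
\end{equation}
Here $\sigma_r=\sum_ic_iT_i(r)$, that is
\begin{equation}
14\,\sigma_r=(-21,\,15,\,6,\,9,\,-9,\,-9)\qquad\mbox{for}\qquad
r=(Q,U,E,D,L,H_2)
\label{sigma}
\end{equation}
with $H_1$ counted as a fourth $L$. Under a common rescaling,
$\Gamma(\zeta Z)=\Gamma(Z)-\frac97\ln\zeta$.

Eq(\ref{inv}) holds at every scale down to that of supersymmetry breaking. The
constant $\sum c_if_i$ is not damped at all, so some relation between the
couplings at the high scale is indispensable for a two loop prediction. The
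gauge fixed point only makes such a constant small {\it relative} to
$\alpha_i^{-1}$, which is equally true of the two loop terms.

Such a relation is not sufficient. Suppose the superpotential, masses included,
has a $U(1)$ symmetry with charges $q$ and anomalies $A_i=\sum T_i\,q$, to
which only the light fields contribute. Replace $Z$ at some reference scale by
$e^{\theta q/2}Ze^{\theta q/2}$. The rescaling $\Phi\to e^{-\theta q/2}\Phi$
restores $Z$ and leaves the superpotential unchanged. By eq(\ref{nsvz}) its only
effect is $f_i\to f_i-\theta A_i$. To all orders, therefore, this change of
kinetic terms is indistinguishable from a violation of unification. It shifts
the two loop prediction by
\begin{equation}
\delta\alpha_3^{-1}(M_Z)=-\frac{\theta}{14\pi}\,(5A_1-12A_2+7A_3)
\label{anom}
\end{equation}
For baryon number $A_i=(-9/10,3/2,0)$ and the shift is
$45\theta/28\pi\approx0.51\,\theta$. At $\theta=1$, which changes the quark $Z$
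factors by only a factor $1.4$, this is as large as the whole MSSM discrepancy.
Thus {\it no model whose superpotential conserves baryon number is protected
from the strong coupling domain}. This includes the models of
refs.~\cite{strong,agr,dh}.

\subsection{One loop flow of the wave function factors}

For a two loop prediction we need $Z$ at one loop. Let
$\tau=\frac{1}{2\pi}\ln(\Lambda/\mu)$, which grows towards the infra-red. At
leading order $\alpha_i=1/(b_i'\tau)$; corrections are treated in Section 4.
Take any cubic superpotential $W_3=\frac16h_{jkl}\Phi^j\Phi^k\Phi^l$, possibly
involving singlets, and define
\begin{equation}
s=\ln\tau,\qquad \hat Z=\tau^{-1/3}Z=V^\dagger V
\end{equation}
Let $\hat h_{jkl}$ be the couplings of $W_3$ written in terms of $V\Phi$. They
equal $\sqrt\tau$ times the physical Yukawa couplings. The standard one loop
anomalous dimension then gives the autonomous equation
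\begin{equation}
\frac{d\hat Z}{ds}=V^\dagger\left[\gamma(\hat h)-\nu\right]V,\qquad
\gamma_{jk}=\frac{1}{8\pi}\sum_{l,m}\hat h_{jlm}^*\hat h_{klm},\qquad
\nu=\frac13+\sum_i\frac{2C_i}{b_i'}
\label{flow}
\end{equation}
where the $C_i$ are the Casimir operators.

A {\it fixed point} is a value of $\hat Z$ at which the generator
$K_0=\gamma-\nu$ annihilates $W_3$, so that the ratios of Yukawa to gauge
couplings are constant. We suppose that one exists, choose the basis in which
it is $\hat Z=1$, and call the couplings there $\hat h^{\rm fp}$. Let ${\cal K}$
be the space of hermitian matrices which commute with the gauge group and
annihilate $W_3$, and let
\begin{equation}
{\cal M}=\{e^K:\ K\in{\cal K}\}
\end{equation}
Both $\gamma(\hat h^{\rm fp})$ and $\nu$ are invariant under the unitary
symmetries of $W_3$, so $K_0$ commutes with ${\cal K}$. The solutions starting
on ${\cal M}$ are therefore $e^{K+(s-s_0)K_0}$, and the flow maps ${\cal M}$
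onto itself.

We use the norm $\|X\|^2={\rm Tr}X^2$, the trace running over all components,
and the distance $\|\ln(Z_1^{-1/2}Z_2Z_1^{-1/2})\|$ between two kinetic
matrices. This distance is invariant under $Z\to A^\dagger ZA$. Let $R$ be the
distance from $\hat Z$ to ${\cal M}$. Our general result is the following.

{\it There is a $p>0$ such that every solution of eq(\ref{flow}) with
$R\le R_0$ at $\tau_0$ obeys, for $\tau\ge\tau_0$,}
\begin{equation}
R\,e^{3R}\le R_0\,e^{3R_0}\left(\frac{\tau_0}{\tau}\right)^p
\label{bound}
\end{equation}
{\it The spread of $\Gamma(\hat Z)$ over these solutions tends to zero if and
only if}
\begin{equation}
\Gamma\ \mbox{\it takes a single value}\ \Gamma_*\ \mbox{\it on}\ {\cal M}
\label{crit}
\end{equation}
{\it In that case $|\Gamma(\hat Z)-\Gamma_*|\le 2.07\,R$.}

To prove eq(\ref{bound}), fix $s$ and let $e^K$ be a point of ${\cal M}$
nearest to $\hat Z$. The map $\hat Z\to e^{-K/2}\hat Ze^{-K/2}$ preserves
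distances and eq(\ref{flow}). It also preserves ${\cal M}$, by the polar
decomposition of the complexified symmetry group. We may therefore take the
nearest point to be $1$ and write $\hat Z=e^X$ with $\|X\|=R$. The squared
distance from $e^X$ to $e^{\theta K}$ has derivative $-2\,{\rm Tr}XK$ at
$\theta=0$, so minimality requires $X$ to be orthogonal to ${\cal K}$. In
particular ${\rm Tr}XK_0=0$, which means
${\rm Tr}X\nu={\rm Tr}X\gamma(\hat h^{\rm fp})$.

Now diagonalise $X$, with eigenvalues $x_j$, and put
\begin{equation}
u_{jkl}=x_j+x_k+x_l,\qquad w_{jkl}=\frac{|\hat h^{\rm fp}_{jkl}|^2}{24\pi}
\end{equation}
At $\hat Z=e^X$ we have
$|\hat h_{jkl}|^2=|\hat h^{\rm fp}_{jkl}|^2e^{-u_{jkl}}$. At later $s$, $R$
cannot exceed the distance to $1$. Its upper right derivative therefore obeys
\begin{equation}
R\frac{dR}{ds}\le{\rm Tr}X\left[\gamma(\hat h)-\gamma(\hat h^{\rm fp})\right]
=-\sum w\,u\,(1-e^{-u})\le-\frac{\sum w\,u^2}{1+3R}
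\label{lyap}
\end{equation}
The last step uses $u(1-e^{-u})\ge u^2/(1+|u|)$ and $|u|\le3R$.

The quantity $\sum wu^2$ is proportional to the squared norm of the variation
of $W_3$ under $X$. It is thus a quadratic form in $X$ which vanishes only on
${\cal K}$. Let $p>0$ be its smallest eigenvalue on the orthogonal complement
of ${\cal K}$. Then $dR/ds\le-pR/(1+3R)$, which integrates to eq(\ref{bound}).

For the remaining statements, note that under $\delta\hat Z=V^\dagger XV$ we
have $\delta\Gamma=\sum_r\sigma_r\,{\rm tr}(P_rX_r)$. Here $P_r$ is an
orthogonal projector whose rank $n_r=(3,3,3,3,4,1)$ is the number of light
multiplets. If $d_r$ is the dimension of $r$, the Schwarz inequality gives
\begin{equation}
|\delta\Gamma|\le\Big(\sum_r\frac{n_r\sigma_r^2}{d_r}\Big)^{1/2}\|X\|
=\frac{\sqrt{837}}{14}\,\|X\|\le 2.07\,\|X\|
\end{equation}
Integrating along the shortest path from ${\cal M}$ to $\hat Z$ shows that
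condition (\ref{crit}) is sufficient. It is necessary because the solutions with
$R=0$ fill ${\cal M}$ at every $s$, so the spread of $\Gamma$ among them never
decreases. This completes the proof.

If the symmetries of $W_3$ map light fields to light fields, $\Gamma(e^K)$ is
linear in $K$ up to a constant. Condition (\ref{crit}) then says that
\begin{equation}
5A_1-12A_2+7A_3=0
\end{equation}
for each of them. In this case eq(\ref{anom}) is the {\it only} obstruction. In
particular, symmetries with universal anomalies, $A_1=A_2=A_3$, are harmless.

\subsection{Two loop prediction}

Suppose condition (\ref{crit}) holds. At the scale $M$ we insert
$\alpha_i=1/(b_i'\tau)$ in the logarithms of eq(\ref{inv}), together with
$\Gamma(Z)=\Gamma_*-\frac37\ln\tau$. The terms in $\ln\tau$ cancel, leaving
\begin{equation}
\sum_i\frac{c_i}{\alpha_i(M)}=\Delta\equiv\frac{1}{2\pi}
\left[3\ln b_3'-\frac{24}{7}\ln b_2'-\Gamma_*\right]
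\label{bc}
\end{equation}
This replaces the FPBC, in which the left hand side is set to zero.

Below $M$ the couplings evolve as in the MSSM,
\begin{equation}
\alpha_i^{-1}(M_Z)=-\delta_i+\alpha_i^{-1}(M)+\frac{b_i}{2\pi}\ln\frac{M}{M_Z}
+\frac{1}{4\pi}\sum_j\frac{b_{ij}}{b_j}\ln\frac{\alpha_j(M)}{\alpha_j(M_Z)}
\end{equation}
where $\delta_i$ contains the low energy thresholds and scheme conversion. The
rows of $b_{ij}$ are $(\frac{199}{25},\frac{27}{5},\frac{88}{5})$,
$(\frac95,25,24)$ and $(\frac{11}{5},9,14)$, so that
$\sum_ic_ib_{ij}/b_j=(\frac{8}{11},-30,\frac{34}{7})$. As in
ref.~\cite{strong} we subtract the corresponding MSSM equations, labelled by
``$o$'', keeping $\delta_i$, $\alpha_1(M_Z)$ and $\alpha_2(M_Z)$ the same.

One loop values suffice inside the logarithms. At that order
$\alpha_3(M_Z)=\alpha_3^o(M_Z)$, and
$\alpha_j^{-1}(M)=1/\alpha_g^o+\frac{b_j}{2\pi}\ln(M_g^o/M)$ must equal
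$(b_j+n)\tau$. This gives
\begin{equation}
\tau(M)=\frac{1}{2\pi}\ln\frac{M_g^o}{M}=\frac{1}{n\alpha_g^o},\qquad
\frac{\alpha_j(M)}{\alpha_g^o}=\frac{n}{b_j'}
\label{tau}
\end{equation}
Contracting the subtracted equations with $c_i$ we obtain\footnote{Like
ref.~\cite{strong} we omit the MSSM Yukawa terms here. The top coupling
$Y_t^o$ adds $-\frac{9}{14\pi}\int Y_t^o\,d\ln\mu/2\pi$, integrated from $M$ to
$M_g^o$. For the models of Table 1, $Y_t^o$ decreases from $y_t/\tau$ over this
range, so the term is smaller in magnitude than $9y_t/14\pi<0.006$.}
\begin{equation}
\alpha_3^{-1}(M_Z)=\alpha_3^{o\,-1}(M_Z)+\Delta_0+\Delta
\label{result}
\end{equation}
where
\begin{equation}
\Delta_0=\frac{2}{11\pi}\ln\frac{n}{b_1'}-\frac{15}{2\pi}\ln\frac{n}{b_2'}
+\frac{17}{14\pi}\ln\frac{n}{b_3'}
\label{d0}
\end{equation}
The term $\Delta_0$ is the FPBC shift at this order. The new term $\Delta$ is
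of the same order and completes the prediction. Neither depends on the value of
the unified coupling or on the initial kinetic terms.

\section{Strong unification and the couplings of the heavy states}

It remains to show that condition (\ref{crit}) can be met. The difficulty is
that baryon number must be broken by large couplings, all of which survive at
the fixed point, without making the proton decay.

We add to the MSSM $n\ge11$ pairs of $5+\bar5$ and nine singlets $S_{ij}$. To
each family $i=1,2,3$ we assign four $\bar5$ multiplets, $(D,L)_{i\pm}$ and
$(D',L')_{i\pm}$, which include the light ones. We also use a further doublet
$H_1$, nine doublets $H_2^{ij}$ as in ref.~\cite{lr}, and three triplets
$\bar D_i$. The cubic superpotential is
\begin{align}
W_3={}&\sum_{i,\pm}\Big[h_QQ_i(D_{i\pm}L'_{i\pm}-D'_{i\pm}L_{i\pm})
+h_UU_iD_{i\pm}D'_{i\pm}\pm h_EE_iL_{i\pm}L'_{i\pm}\Big]\nonumber\\
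&+\frac{h_D}{2}\sum_iQ_iQ_i\bar D_i
+\sum_{i,j}\Big[h_tQ_iU_jH_2^{ij}+h_\lambda S_{ij}H_1H_2^{ij}
+\frac{h_\kappa}{3}S_{ij}^3\Big]
\label{W}
\end{align}
The other states have no cubic couplings, and we call them spectators. For
$\eta_Q=\eta_U=\eta_E$ each bracket in the first line is an $SU(5)$ coupling
$10\,\bar5\,\bar5'$, the two differing by the sign of $E_i$. The light fields are
\begin{equation}
Q_i,\quad U_i,\quad E_i,\quad \frac{D_{i+}+D_{i-}}{\sqrt2},\quad
\frac{L_{i+}-L_{i-}}{\sqrt2},\quad H_1,\quad H_2^{33}
\label{light}
\end{equation}
Thus $h_t$ supplies the top mass. We neglect the Yukawa couplings of the
lighter quarks and of the leptons, as is appropriate at moderate $\tan\beta$.

Eq(\ref{W}) has a $Z_2$ symmetry which exchanges the labels $+$ and $-$ and
reverses the sign of $E_i$. Among the heavy states appearing in $W_3$, six
triplets and three doublets are odd. They can pair with odd spectators, since
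there are $n-3$ spectators of type $\bar D$ and $n-8$ of type $H_2$. The
remaining heavy states pair among themselves, and the singlets are given masses
of order $M$. For $n\ge11$ the symmetry is therefore exact, and on the light
fields it is lepton parity. The proton is then stable for any $M$, provided the
only lighter fermions are leptons.

We look for a fixed point with $\hat Z$ proportional to the identity on each of
the nine species $Q,U,E,D,L,\bar D,H_1,H_2,S$, where $D$ and $L$ include the
primed fields. Let $y_a=|\hat h_a|^2/4\pi$, which is $\eta_a$ divided by the
three relevant $\hat Z$ factors. The matrix $\gamma$ is diagonal, with
\begin{align}
\gamma_Q&=4y_Q+2y_D+3y_t, &\gamma_U&=4y_U+6y_t, &\gamma_E&=4y_E,\nonumber\\
\gamma_D&=2y_Q+2y_U, &\gamma_L&=3y_Q+y_E, &\gamma_{\bar D}&=2y_D,\\
\gamma_{H_1}&=9y_\lambda, &\gamma_{H_2}&=3y_t+y_\lambda,
&\gamma_S&=2y_\lambda+2y_\kappa\nonumber
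\end{align}
The entries of $\gamma-\nu$ must sum to zero in each coupling. With
$a_i=1/b_i'$ this reads, in the order of eq(\ref{W}),
\begin{align}
9y_Q+2y_U+y_E+2y_D+3y_t&=1+\tfrac{7}{15}a_1+3a_2+\tfrac{16}{3}a_3\nonumber\\
4y_Q+8y_U+6y_t&=1+\tfrac45a_1+8a_3\nonumber\\
6y_Q+6y_E&=1+\tfrac95a_1+3a_2\nonumber\\
8y_Q+6y_D+6y_t&=1+\tfrac15a_1+3a_2+8a_3\label{fp}\\
4y_Q+4y_U+2y_D+12y_t+y_\lambda&=1+\tfrac{13}{15}a_1+3a_2+\tfrac{16}{3}a_3
\nonumber\\
3y_t+12y_\lambda+2y_\kappa&=1+\tfrac35a_1+3a_2\nonumber\\
6y_\lambda+6y_\kappa&=1\nonumber
\end{align}
The solution has
\begin{equation}
y_Q=\frac{69-20a_1+436a_2+152a_3}{1148},\qquad
y_t=\frac{90+211a_1+1255a_2-800a_3}{4305}
\label{sol}
\end{equation}
and the other five couplings follow by substitution. For $n\ge11$ we have
$0<a_1<a_2<a_3\le\frac32a_2\le\frac18$, which makes all seven positive. For any
non-zero $h_a$ these values are attained by some $\hat Z$: set
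$\hat Z_D=\hat Z_L=1$ and solve in turn for the factors of
$Q,U,E,\bar D,H_2,S,H_1$. A fixed point therefore exists.

To check condition (\ref{crit}) we need every $K\in{\cal K}$, including those
that mix flavours. Terms of $W_3$ with different gauge structure must be
separately invariant, so we take them in turn.
\begin{enumerate}
\item Invariance of $\sum S_{ij}^3$ forces $K$ to vanish on the singlets. Each
product $H_1H_2^{ij}$ is then invariant, so $H_1$ has a definite charge and all
the $H_2^{ij}$ have the opposite one.
\item The $h_t$ terms now give all $Q_i$ a common charge $q$ and all $U_i$ a
common charge $u$. The $h_D$ terms give $\bar D_i$ charge $-2q$.
\item The bilinears multiplying $Q_i$ and $U_i$ can only be rescaled, so $K$
preserves the four $D$ and the four $L$ fields of each family. Both bilinears
are built from $\Omega=\epsilon\oplus\epsilon$, the two blocks being $+$ and
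$-$. Their invariance gives
\begin{equation}
K_D=-\frac u2+B_i,\qquad K_L=-q+\frac u2+B_i,\qquad B_i^T\Omega+\Omega B_i=0
\end{equation}
In particular $B_i$ is traceless.
\item The bilinears multiplying different $E_i$ contain different fields, so
each $E_i$ has a definite charge $e_i$. With
$\Omega'=\epsilon\oplus(-\epsilon)$ we need
$B_i^T\Omega'+\Omega'B_i=(2q-u-e_i)\,\Omega'$. Multiplying by $\Omega'^{-1}$
and taking the trace gives $e_i=2q-u$. Then $B_i$ commutes with
$\Omega^{-1}\Omega'$, so $B_i=B_{i+}\oplus B_{i-}$.
\end{enumerate}
Being hermitian, $K$ does not mix these fields with the spectators, which do
not enter $\Gamma$.

Relative to the fixed point, $e^K$ multiplies the $Z$ factors of the light $D$
and $L$ of eq(\ref{light}) by $e^{-u/2}\zeta_i$ and $e^{-q+u/2}\zeta_i$. The
factor $\zeta_i=\frac12[(e^{B_{i+}})_{11}+(e^{B_{i-}})_{11}]$ is the same in
both, and cancels because $\sigma_D=-\sigma_L$. The Higgs charges cancel too.
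Hence
\begin{equation}
14\,[\Gamma(e^K)-\Gamma(1)]=3\,[-21q+15u+6(2q-u)+9(q-u)]=0
\end{equation}
and condition (\ref{crit}) is satisfied.

To evaluate $\Gamma_*$, write $z=\ln\hat Z$ for each species. Eq(\ref{sigma})
can be rearranged as
\begin{align}
14\,\Gamma={}&-63(z_Q+z_D+z_L)+45(z_U+2z_D)+18(z_E+2z_L)\nonumber\\
&-9(z_S+z_{H_1}+z_{H_2})+3(3z_S)
\label{decomp}
\end{align}
Each bracket is $\ln(\eta_a/y_a)$ for one of the couplings, so
\begin{equation}
14\,\Gamma_*=63\ln\frac{y_Q}{\eta_Q}-45\ln\frac{y_U}{\eta_U}
-18\ln\frac{y_E}{\eta_E}+9\ln\frac{y_\lambda}{\eta_\lambda}
-3\ln\frac{y_\kappa}{\eta_\kappa}
\label{gstar}
\end{equation}
Together with eqs(\ref{bc}) and (\ref{result}), this gives $\alpha_3(M_Z)$ in
closed form in terms of $n$ and holomorphic data alone.

\begin{table}[tbp]
\begin{center}
\begin{tabular}{|c||c|c|c|c|c||c|c|}
\hline
$n$ & $y_Q$ & $y_t$ & $\Gamma_*$ & $\Delta_0$ & $\Delta$ & $\alpha_3(M_Z)$ &
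FPBC \cite{strong}\\ \hline\hline
12 & 0.1031 & 0.0253 & $-2.845$ & 0.277 & 0.102 & 0.1203 & 0.1213\\ \hline
14 & 0.0966 & 0.0258 & $-2.816$ & 0.236 & 0.115 & 0.1207 & 0.1219\\ \hline
16 & 0.0919 & 0.0259 & $-2.801$ & 0.205 & 0.125 & 0.1210 & 0.1224\\ \hline
20 & 0.0853 & 0.0257 & $-2.791$ & 0.163 & 0.136 & 0.1214 & 0.1231\\ \hline
26 & 0.0794 & 0.0251 & $-2.796$ & 0.124 & 0.144 & 0.1219 & 0.1238\\ \hline
\end{tabular}
\end{center}
\caption{Fixed point values for the model of eq(\ref{W}), from
eqs(\ref{result}), (\ref{sol}) and (\ref{gstar}), with $\eta_a=1$ and
$\alpha_3^o(M_Z)=0.126$. The corrections of Section 4 are not included.}
\end{table}

Table 1 shows the case $\eta_a=1$, in which all Yukawa couplings would equal
the gauge coupling at weak coupling. The QCD coupling lies below both the MSSM
and the FPBC values. It is insensitive to the overall size of the Yukawa
couplings, a common value $\eta$ adding only $\frac{3}{14\pi}\ln\eta$ to
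$\alpha_3^{-1}$. It does depend appreciably on their ratios, which the
underlying theory must supply. The effective superpartner scale $T_{susy}$
enters $\alpha_3^{-1}$ as $\frac{19}{28\pi}\ln T_{susy}$ \cite{glr}. The
measured value is thus reached by raising $T_{susy}$ by a factor of $2$ to
$3.5$, where the MSSM needs a factor of $12$.

The physical top coupling at $M$ is $(4\pi n\alpha_g^oy_t)^{1/2}$. It rises
from $0.41$ to $0.59$ down the table, so the top mass favours the larger values
of $n$. We have not attempted a fit to the fermion masses.

The sign of the shift in $\alpha_3$ is not a general property of strong
unification. If $h_D=0$, the fourth of eqs(\ref{fp}) is absent and the rest of
the argument is unchanged.\footnote{In this case
$y_Q=(59-12a_1+236a_2+360a_3)/772$ and
$y_t=(280+437a_1+2085a_2+400a_3)/8685$.} For the same values of $n$ and
$\eta_a$ one then finds $\Delta_0+\Delta\approx-0.15$, or
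$\alpha_3(M_Z)\approx0.128$. The term missing from the FPBC can therefore
reverse its conclusion.

\section{Corrections to the fixed point prediction}

We first show that higher orders do not spoil the convergence. In the
perturbative domain the full equation for $\hat Z$ is eq(\ref{flow}) with a
hermitian term ${\cal E}$ added inside the bracket. It contains the higher
loops and the departure of $\alpha_i$ from $1/(b_i'\tau)$. Suppose that at
$\tau_0$ we have $R\le R_0$ and $\alpha_i^{-1}=b_i'\tau_0+O(\ln\tau_0)$. The
latter says that all three couplings emerge from strong coupling near
$\Lambda$.

As long as $R\le R_0+1$ and $\alpha_i=O(1/\tau)$, all anomalous dimensions are
$O(1/\tau)$. Eq(\ref{nsvz}) then gives
$d\alpha_i^{-1}/d\tau=b_i'+O(1/\tau)$, so that
$\alpha_i^{-1}=b_i'\tau+O(\ln\tau)$ persists. It follows that
$\|{\cal E}\|\le C\ln\tau/\tau$ for a constant $C$, and eq(\ref{lyap}) becomes
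\begin{equation}
\frac{dR}{ds}\le-\frac{pR}{1+3R}+Cse^{-s}
\end{equation}
For large enough $\tau_0$ the last term integrates to less than one, so the
assumed bounds are never violated. Then $R$ decays exponentially in $s$, and
$\int R\,ds$ is finite. Using $1/(1+3R)\ge1-3R$ and Gronwall's inequality we
obtain
\begin{equation}
R=O(\tau^{-p})+O(\tau^{-1}\ln^2\tau)
\end{equation}

Next consider the heavy thresholds. Their one loop logarithms are included
exactly in eq(\ref{inv}) through the holomorphic mass. The physical masses are
split by $Z$ factors, over a range of $\ln\mu$ of order
$\ln\tau+\|\ln Z(\tau_0)\|$. Across this range $\ln\alpha_i$ and $\Gamma$ change
at a rate $O(\alpha)$, and the matching corrections to $Z^{light}$ are also
$O(\alpha)$.

At fixed $n$ and for bounded initial data, the total error in
eq(\ref{result}) is therefore
\begin{equation}
\delta\alpha_3^{-1}(M_Z)=O(\alpha^p)+O(\alpha\ln^2\alpha),\qquad
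\alpha\sim\alpha_i(M)
\end{equation}
apart from the usual three loop terms below $M$. This should be compared with
the error of order $\alpha^0$ in eq(\ref{anom}).

In practice $\tau(M)$ is fixed by eq(\ref{tau}), and one would like to know how
much suppression the available range provides. We can bound it, in the linear
approximation to eq(\ref{flow}), for deformations $X$ which are constant on
each of the nine species. These obey $dX/ds=-{\cal L}X$, with
${\rm Tr}X{\cal L}X=\sum_aw_au_a(X)^2$. Here $u_a$ is the sum of the three
entries of $X$ in the coupling $a$, and
\begin{equation}
w_a=(72y_Q,\,36y_U,\,12y_E,\,18y_D,\,54y_t,\,18y_\lambda,\,6y_\kappa)
\end{equation}
By eq(\ref{decomp}), $\delta\Gamma=\sum_ak_au_a(X)\equiv{\rm Tr}\,vX$, with
$14k_a=(-63,45,18,0,0,-9,3)$ and $\|14v\|^2\approx649$.

Any $\xi$ with $u_a(\xi)=k_a/w_a$ satisfies ${\cal L}\xi=v$. Since
$xe^{-x}\le1/e$, the largest response to a deformation of given norm is reduced
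by the factor
\begin{equation}
\frac{\|(\tau_0/\tau)^{\cal L}\,v\|}{\|v\|}\le
\frac{\|\xi\|}{e\,\|v\|\,\ln(\tau/\tau_0)}
\label{lin}
\end{equation}
The species $Q,U,E,D,L,\bar D,H_1,H_2,S$ have $18,9,3,36,24,9,2,18,9$
components. In this order, for $n=12$, one may take
\begin{equation}
14\xi\approx(-4.66,\,7.39,\,20.27,\,-0.04,\,-3.79,\,9.32,\,-5.17,\,-2.74,\,2.05)
\end{equation}
Then $\|\xi\|/\|v\|\approx2.31$, and the bound (\ref{lin}) is
$0.85/\ln(\tau/\tau_0)$. This is $0.47$ for $\tau/\tau_0=6$, corresponding to
an initial $\alpha_3\approx0.34$, and $0.37$ for $\tau/\tau_0=10$. The range
is shorter at larger $n$.

The gain we can establish over the physical range is thus a factor of two to
three. The entries of Table 1 are the limiting values, and kinetic terms which
start far from the fixed point can still move $\alpha_3(M_Z)$ by several times
$10^{-3}$. Finally, any non-universal correction to the holomorphic couplings,
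including a non-perturbative one, adds $\sum c_if_i/2\pi$ to $\Delta$. No
infra-red flow can remove it.

\section{Conclusions}

The fixed point of the gauge coupling ratios determines $\alpha_3(M_Z)$ only at
one loop order. At two loops one needs in addition a relation between the
holomorphic couplings, and control of one combination of wave function factors.
When the superpotential conserves baryon number, this combination retains its
memory of the strong coupling domain. For any superpotential with a Yukawa
fixed point, the memory is lost precisely when the symmetries of the fixed point
leave the combination unchanged. It then decays as a power of the gauge
coupling, whatever the initial kinetic terms.

The condition can be satisfied with $5+\bar5$ multiplets and singlets, and
without proton decay. In these models the two loop prediction has a strong
coupling limit, which we have given in closed form and which can lie closer to
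experiment than the MSSM value. We have not derived the superpotential from a
compactification, and its rate of convergence is modest. Condition
(\ref{crit}) provides a simple test with which to look for models at smaller
$n$, where the range of the flow is longer.

\end{document}
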